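\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Equilibrium state of a discrete optical waveguide system\\
with four-wave mixing beyond the infinite temperature line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The microcanonical statistics of polarized light in a Kerr waveguide array is
solved near and above the infinite temperature line, where the Gibbs measure
ceases to exist. Linear coupling, birefringence and four-wave mixing are all
retained, and the density of states is obtained with a relative error that
vanishes as the number of waveguides $N$ grows. The energy per waveguide at
which a discrete vector soliton appears is located to within $o(N^{-2/3})$,
which resolves the width of the transition. Beyond it there is exactly one
soliton on an unpolarized background, and its Stokes vector has an explicit
distribution. For typical equilibrium fields the soliton is proved to stay in
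one waveguide over distances exponentially large in $\sqrt N$. The derivation
also covers the scalar lattice, where it replaces the published threshold shift
$11.05\,N^{-1/3}$ by $4.95\,N^{-1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

A nonlinear lattice that conserves both energy and power does not always admit
a Gibbs description. For the discrete nonlinear Schr\"odinger equation (DNLSE)
the inverse temperature vanishes on a parabola in the plane of the two conserved
densities \cite{rckg,jr}, and entropy arguments suggest that any further energy
is collected by a discrete soliton \cite{rumpf}. For uncoupled sites this
condensation is a theorem \cite{chatterjee,nam} (see also \cite{sem}), while
coupled lattices have been treated rigorously in other scaling limits \cite{ck}.

Gradenigo \emph{et al.} \cite{gilm} found that on $N$ sites the transition is of
first order and lies above the parabola by an amount proportional to $N^{-1/3}$.
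They computed the leading exponent of the density of states with the linear
coupling omitted, an approximation that the later numerical study
\cite{giachello} acknowledges to be uncontrolled. Coupling has also been included
at the mean-field level \cite{giusfredi}. Recently Arezzo and Scardicchio
\cite{as}, again without coupling, proved bounds that fix the entropy of the
condensed phase up to $O(\ln N)$. They showed that a Brownian motion on the
energy surface needs a time exponential in $\sqrt N$ to equilibrate, and left
the transfer to Hamiltonian dynamics open.

Less is known about polarized light, although discrete vector solitons have been
observed in AlGaAs arrays \cite{meier}. Derevyanko \cite{der} found the infinite
temperature line of the vector model with four-wave mixing (FWM) and the Stokes
statistics below it. He proposed the thermodynamics of the region above the line
as a subject for further work.

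In this paper we solve that problem for the full Hamiltonian on a lattice of any
dimension. We obtain the density of states with its prefactor,
Eq.~(\ref{Omega}), the position and shape of the transition,
Eqs.~(\ref{hc}) and (\ref{logistic}), the polarization of the soliton,
Eq.~(\ref{pol}), and a lower bound on its lifetime, Eq.~(\ref{life}). To our
knowledge the first, second and fourth of these are also new for the scalar
DNLSE with coupling.

The competition between a Gaussian fluctuation and one large summand that drives
the transition is classical for independent variables \cite{nagaev,brosset}. Its
critical window was resolved for the zero-range process, which has one
conservation law, in \cite{agl}. We use the same strategy of truncation and
exponential tilting. The additional work is to carry it out for interacting
vector fields under two exact constraints.

\section{The model}
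\label{sec:model}

Consider $N$ waveguides on a periodic cubic lattice of dimension $d$ and side at
least 4. The array of Ref.~\cite{der} is the case $d=1$. The TE and TM envelopes
$\psi_n=(a_n,b_n)$ obey $i\,d\psi_n/dz=-\partial\mathcal H/\partial\psi_n^*$ with
\begin{equation}
\mathcal H=\sum_n\Big[k(A_n-B_n)+\frac{\Gamma}{2}(A_n^2+B_n^2)
+\Gamma A_nB_n(\lambda_1+\lambda_2\cos2\delta_n)\Big]
+2C\sum_{\langle nm\rangle}\mathrm{Re}\,\psi_n^\dagger\psi_m .
\label{H}
\end{equation}
Here $A_n=|a_n|^2$, $B_n=|b_n|^2$, and $\delta_n$ is the relative phase. The real
constants $k$, $C$, $\lambda_1$, $\lambda_2$ describe birefringence, linear
coupling, cross-phase modulation and FWM. Intensities are measured in units of
half the mean power $p$ per waveguide. The conserved power is then
$\mathcal P=\sum_n(A_n+B_n)=2N$, and $\Gamma=\gamma p/2$, where $\gamma$ is the
Kerr coefficient.

We use the intensity $x=S_0=A+B$ and the unit vector $\vec s=\vec S/x$ formed from
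the Stokes parameters $S_1=A-B$, $S_2+iS_3=2ab^*$. The on-site energy is
$kxs_1+u(\vec s)x^2$, where
\begin{equation}
u(\vec s)=\sum_{j=1}^3g_js_j^2,\qquad g_1=\frac\Gamma2,\qquad
g_{2,3}=\frac\Gamma4(1+\lambda_1\pm\lambda_2),\qquad g\equiv\max_jg_j .
\end{equation}
Our only assumption on the constants is that all $g_j$ are positive. It holds for
AlGaAs ($\lambda_1=1$, $\lambda_2=1/2$), for fused silica ($\lambda_1=2/3$,
$\lambda_2=1/3$) and for the Manakov case ($\lambda_1=1$, $\lambda_2=0$).

By equilibrium we mean the microcanonical measure, whose normalization is the
density of states
\begin{equation}
\Omega=\int\delta(\mathcal P-2N)\,\delta(\mathcal H-Nh)\prod_nd^4\psi_n .
\end{equation}
The delta functions are understood as the limit of a thin shell. For each $N$ we
exclude the finitely many $h$ at which the energy surface is singular. The measure
is invariant under propagation.

Introduce the Gaussian measure $d\mu=\pi^{-2}e^{-x}d^4\psi$ for each waveguide.
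Under it $A$ and $B$ are independent unit exponentials and $\delta$ is uniform.
Equivalently, $x$ has density $xe^{-x}$ and $\vec s$ is uniform on the sphere. The
mean energy per waveguide is
\[
h_\infty=\Gamma(2+\lambda_1),
\]
which is the infinite temperature line of Ref.~\cite{der}. Put
\[
\Delta=N(h-h_\infty),\qquad X=\mathcal P-2N,\qquad
Y=\mathcal H-Nh_\infty-h_\infty X .
\]
Then $\Omega=(\pi e)^{2N}f$, where $f$ is the probability density of $(X,Y)$ at the
point $(0,\Delta)$. The variable $Y$ is the sum of the bond terms of (\ref{H}) and
of the on-site terms
\begin{align}
y&=u(\vec s)x^2+(ks_1-h_\infty)x+h_\infty \nonumber\\
&=\Gamma\big[\ell(A)+\ell(B)+\lambda_1(A-1)(B-1)+\lambda_2AB\cos2\delta\big]+k(A-B),
\label{y}
\end{align}
with $\ell(A)=A^2/2-2A+1$.

From $\langle A^j\rangle=j!$ one has $\langle\ell\rangle=\langle A\ell\rangle=0$,
$\langle\ell^2\rangle=1$, $\langle A^2\ell\rangle=2$ and $\langle\ell^3\rangle=10$.
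Hence $\langle y\rangle=\langle xy\rangle=0$, so that $X$ and $Y$ are centered and
uncorrelated, with $\langle X^2\rangle=2N$. Averaging over phases removes all
moments of order up to three that contain bond terms, except those in which one
bond is squared. Given the field at one end, the mean square of a bond term is
$2C^2x$. Each bond therefore adds $4C^2$ to $\langle Y^2\rangle$ and, because
$\langle xy\rangle=0$, nothing to $\langle Y^3\rangle$. This gives
$\langle Y^2\rangle=\sigma^2N$ and $\langle Y^3\rangle=\kappa N$ with
\begin{align}
\sigma^2&=\Gamma^2(2+\lambda_1^2+2\lambda_2^2)+2k^2+4dC^2,\label{sigma}\\
\kappa&=4\Gamma^3\big[5+3\lambda_1^2+\lambda_1^3+3\lambda_2^2(1+2\lambda_1)\big]
+6\Gamma k^2(2-\lambda_1).
\end{align}

The natural scales of intensity and excess energy will be
\begin{equation}
x_c=(\sigma^2N/g^2)^{1/3},\qquad \zeta=\Delta/(gx_c^2).
\end{equation}
We fix an arbitrary $M\ge4$ and let $N\to\infty$ in the range
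\begin{equation}
-Mgx_c^2\le\Delta\le MN .
\label{range}
\end{equation}
It extends from a distance of order $N^{-1/3}$ below the line to any finite
distance above it. The sign $\simeq$ means that the ratio of the two sides tends to
1, and all limits are uniform in (\ref{range}). The letters $c$ and $K$ denote
positive constants independent of $N$, which may change from line to line. Since
$\min_jg_j\sum_nx_n^2\le\mathcal H+(|k|+2d|C|)\mathcal P$, every intensity on the
energy surface satisfies $x_n\le K\sqrt N$.

\section{The density of states}
\label{sec:dos}

\subsection{Fluctuations of the background}

Let $L=\ln^2N$ and call a waveguide \emph{bright} if $x_n>L$. The probability
$\mu(x>L)=(1+L)e^{-L}$ is smaller than any power of $N$. Let $\nu$ be the measure
$\mu$ conditioned on $x\le L$.

Prescribe fields with $x_j\le K\sqrt N$ on a set $J$ of $m\le N/2$ waveguides, and
draw the others independently from $\nu$. Let $f_J$ be the resulting density of
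$(X,Y)$ at $(0,\Delta)$. On the energy surface at most $2N/L$ waveguides are
bright, so summation over the bright set gives
\begin{equation}
f\simeq\sum_J\int_{L<x_j\le K\sqrt N}f_J\prod_{j\in J}d\mu(\psi_j).
\label{sum}
\end{equation}

Write $P_J=\sum_{j\in J}x_j$, and let $Y_J$ collect the terms of $Y$ that involve
only waveguides of $J$. The rest of the array must supply the energy
$\eta=\Delta-Y_J$. In the Appendices we prove that the densities are continuous and
obey two estimates. First, for every $J$,
\begin{equation}
f_J\le K e^{\,m-I(\eta)},\qquad
I(\eta)=\max_{|\theta|\le\theta_0}\Big(\theta\eta-\tfrac12\sigma^2N\theta^2\Big),
\qquad\theta_0=\frac{M}{gx_c}.
\label{upper}
\end{equation}
Thus $I=\eta^2/(2\sigma^2N)$ for $|\eta|\le Mgx_c^2$, and $I$ continues linearly
outside this interval. Second, for bounded $m$ and $|\eta|\le KN^{2/3}$,
\begin{equation}
f_J\simeq\frac1{2\sqrt2\,\pi\sigma N}
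\exp\Big[-\frac{P_J^2}{4N}-\frac{\eta^2}{2\sigma^2N}
+\frac{\kappa\eta^3}{6\sigma^6N^2}\Big].
\label{local}
\end{equation}

\subsection{Sharing the excess energy}
\label{sec:F}

A bright waveguide that takes the energy $gR^2$ needs an intensity of at least
$R-K$. The relevant entropy cost is therefore
\begin{equation}
F(R)=R+I(\Delta-gR^2),\qquad R\ge0 .
\end{equation}
We have $F'\ge1$ wherever $gR^2\ge\Delta$. For $gR^2<\Delta$,
\[
F'(R)=1-2g\min\Big[\theta_0R,\ \frac{R(\Delta-gR^2)}{\sigma^2N}\Big],
\]
which is convex and equals 1 at both ends of the interval. Consequently $F$ has a
local minimum at $R=0$ and at most one more. The second one exists for
$\zeta>3\cdot4^{-2/3}\approx1.19$ and lies at the larger positive root $x_*$ of
\begin{equation}
\Delta=gx_*^2+\frac{\sigma^2N}{2gx_*}.
\label{cubic}
\end{equation}
With $r=(x_c/x_*)^3$ one finds
\begin{equation}
F(x_*)=x_*\Big(1+\frac r8\Big),\qquad
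F''(x_*)=\frac{(4-r)g^2x_*^2}{\sigma^2N}.
\label{Fstar}
\end{equation}
Here $r<4$, and $r<3$ when $\zeta\ge5/4$.

The two minima have equal depth at $\zeta=3/2$, where $x_*=x_c$. Moreover
\begin{equation}
\frac{\partial}{\partial\Delta}\big[F(0)-F(x_*)\big]
=I'(\Delta)-\frac1{2gx_*}\ge\frac{1.19-0.8}{gx_c}.
\label{slope}
\end{equation}
Hence the minimum at $x_*$ lies at least $cN^{1/3}$ above $F_{\min}=\min F$ for
$\zeta\le5/4$, and the same holds for the minimum at $0$ when $\zeta\ge2$.

\subsection{Summation over the bright waveguides}
\label{sec:sum}

The terms retained below add up to at least $cN^{-1}e^{-F_{\min}}$. Any
contribution bounded by $N^Ke^{-F_{\min}-cL}$ is therefore negligible.

\emph{No bright waveguides.} For $\zeta\le2$ this term is given by (\ref{local})
with $\eta=\Delta$. For $\zeta>2$ it is at most $Ke^{-F(0)}$ by (\ref{upper}), and is
negligible.

\emph{Two or more.} Let $x_1$ be the largest bright intensity. The bonds inside $J$
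contribute at most $KP_J$ in modulus, and all $x_j$ exceed $L$, so
\begin{equation}
0<Y_J\le g\sum_{j\in J}x_j^2+KP_J\le gP_J(x_1+K).
\label{YJ}
\end{equation}
Define $R$ by $gR^2=Y_J$. The inequality of arithmetic and geometric means gives
\[
R\le\tfrac12(P_J+x_1+K)\le P_J-\tfrac12(m-1)L+K .
\]
By (\ref{upper}), $e^{-P_J}f_J\le K\exp[m-F_{\min}-(m-1)L/2]$. There are at most
$N^m$ sets $J$, and each integral $\int x\,dx$ is at most $KN$. All these terms
together are bounded by
\[
Ke^{-F_{\min}}\sum_{m\ge2}(KN^2)^me^{-(m-1)L/2}\le KN^4e^{-F_{\min}-L/2},
\]
which is negligible.

\emph{Exactly one.} At fixed $\vec s$ replace $x$ by $R$, where $gR^2=y$. From
(\ref{y}) we have $R\ge cL$ and
\begin{equation}
x=R\sqrt{\frac gu}+\frac{h_\infty-ks_1}{2u}+O(R^{-1}),\qquad
x\frac{\partial x}{\partial R}\simeq\frac{gR}u .
\label{change}
\end{equation}
In particular $e^{-x}f_J\le Ke^{-F(R)}$. For $\zeta\ge5/4$ define the window
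$|R-x_*|\le\sqrt{NL}/x_*$, and for $\zeta<5/4$ let the window be empty. Its width is
$o(x_*)$, so $F''(R)\simeq F''(x_*)$ inside it, and by (\ref{Fstar}) $F$ exceeds
$F(x_*)$ by at least $cL$ at its edges. Also $F'\ge1/2$ on $[0,cL]$, so that
$F(cL)\ge F(0)+cL/2$. The shape of $F$ found in Sec.~\ref{sec:F} now shows that all
$R$ outside the window contribute negligibly.

Inside the window $\eta=\sigma^2N/(2gx_*)+O(\sqrt{NL})$, and (\ref{local}) applies.
Its cubic term equals $\kappa r/(48g\sigma^2)+o(1)$. Summing over the $N$ positions
and omitting the prefactor of (\ref{local}), we are left with the integral over
$dR\,d^2s/4\pi$ of
\begin{equation}
\frac{Ngx_*}{u}\exp\Big[-F(R)+\frac{\kappa r}{48g\sigma^2}
-R\Big(\sqrt{\frac gu}-1\Big)+\frac{ks_1-h_\infty}{2u}-\frac{gx_*^2}{4uN}+o(1)\Big].
\label{integrand}
\end{equation}
On the part of the sphere where $g-u\le x_*^{-2/3}$ we have
\[
R\big(\sqrt{g/u}-1\big)=\frac{x_*(g-u)}{2g}
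+O\big(x_*^{-1/3}+\sqrt{NL}\,x_*^{-5/3}\big).
\]
The error vanishes because $x_*\ge cN^{1/3}$. In the other terms $u$ may be replaced
by $g$. The integrand thus factorizes, and the angular integral is $Q(x_*)$, where
\begin{equation}
Q(x)=\int\frac{d^2s}{4\pi}\exp\Big[\frac{x\,(u(\vec s)-g)+ks_1}{2g}\Big]\ge\frac cx .
\label{Q}
\end{equation}
The rest of the sphere is suppressed by $\exp(-cx_*^{1/3})$ in both
(\ref{integrand}) and (\ref{Q}), so it can be ignored. The integral over $R$ is
asymptotically Gaussian, since the window spans at least $c\sqrt L$ standard
deviations.

Collecting the terms, we arrive at the main result. Uniformly in the range
(\ref{range}),
\begin{equation}
\Omega\simeq\frac{(\pi e)^{2N}}{2\sqrt2\,\pi\sigma N}\,(W_0+W_1),
\label{Omega}
\end{equation}
where
\begin{align}
W_0&=\exp\Big[-\frac{\Delta^2}{2\sigma^2N}+\frac{\kappa\Delta^3}{6\sigma^6N^2}\Big],
\label{W0}\\
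W_1&=\frac{\sigma N^{3/2}}{g}\sqrt{\frac{2\pi}{4-r}}\;Q(x_*)
\exp\Big[-x_*\Big(1+\frac r8\Big)-\frac{x_*^2}{4N}-\frac{h_\infty}{2g}
+\frac{\kappa r}{48g\sigma^2}\Big].
\label{W1}
\end{align}
The term $W_0$ is to be omitted for $\zeta>2$, and $W_1$ for $\zeta<5/4$. Up to
$o(1)$, the array has no bright waveguide with probability $W_0/(W_0+W_1)$ and exactly
one with probability $W_1/(W_0+W_1)$. In the latter case we call that waveguide the
soliton.

\section{The transition line in a finite array}
\label{sec:line}

At $\zeta=3/2$ the leading exponents of $W_0$ and $W_1$ cancel, and $W_1/W_0\simeq D$
with
\begin{equation}
D=\frac{\sigma N^{3/2}}g\sqrt{\frac{2\pi}3}\;Q(x_c)
\exp\Big[-\frac{h_\infty}{2g}-\frac{13\kappa}{24g\sigma^2}\Big].
\label{D}
\end{equation}
If $n_g$ of the coefficients $g_j$ are equal to $g$, Laplace's method shows that
$Q(x)$ is asymptotically proportional to $x^{-(3-n_g)/2}$. Hence
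$\ln D=(1+n_g/6)\ln N+O(1)$.

Near $\zeta=3/2$ the derivative (\ref{slope}) equals $1/(gx_c)$ to leading order and
the second derivative is $O(1/N)$. A shift of $\Delta$ by $t=O(N^{1/3}\ln N)$ therefore
multiplies $W_1/W_0$ by $\exp[t/(gx_c)+o(1)]$. It follows that the transition takes
place at
\begin{equation}
h_c=\Gamma(2+\lambda_1)+\frac32\Big(\frac{\sigma^4}{gN}\Big)^{1/3}
-\Big(\frac{g\sigma^2}{N^2}\Big)^{1/3}\ln D ,
\label{hc}
\end{equation}
in the precise sense that
\begin{equation}
\mathrm{Prob}(\text{soliton})=\frac1{1+e^{-\tau}}+o(1),\qquad
\tau=(h-h_c)\Big(\frac{N^2}{g\sigma^2}\Big)^{1/3}.
\label{logistic}
\end{equation}
For unbounded $\tau$ this follows from (\ref{slope}), because
$\ln(W_1/W_0)=F(0)-F(x_*)+\ln D+O(1)$ for $5/4\le\zeta\le2$.

The first term of (\ref{hc}) is the boundary of Ref.~\cite{der}, which is insensitive
to FWM, birefringence and coupling. All three enter the second term through
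$\sigma^2$, and FWM can also enter through $g$. The soliton appears abruptly, with
intensity $x_c$ and two thirds of the excess energy.

The same derivation applies to the scalar DNLSE with on-site energy $g|a_n|^4$ and
$\mathcal P=N$. There is no angular integral, $x$ has density $e^{-x}$, and $X$ has
variance $N$. The energy uncorrelated with $X$ has the on-site part $y=2g\ell(x)$,
so that (\ref{change}) becomes $x=R+2+O(R^{-1})$ and
\[
h_\infty=2g,\qquad\sigma^2=4g^2+2dC^2,\qquad\kappa=80g^3 .
\]
The prefactor of (\ref{Omega}) becomes $(\pi e)^N/(2\pi\sigma N)$. In (\ref{W1}) and
(\ref{D}) one replaces $Q(x)e^{-h_\infty/2g}$ by $e^{-2}/x$, and $x_*^2/4N$ by
$x_*^2/2N$. For the standard choice $g=C=d=1$ this yields
\begin{equation}
h_c=2+\tfrac32\,36^{1/3}N^{-1/3}+O(N^{-2/3}\ln N),\qquad\tfrac32\,36^{1/3}\approx4.95 .
\end{equation}

References \cite{gilm,giachello} give the coefficient $11.05$. It is what the second
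term of (\ref{hc}) becomes for $\sigma^2=20$, the variance of $|a|^4$ when the power is
free to fluctuate. Fixing the power reduces this to 4, a value also used in
\cite{as}, and the coefficient for uncoupled sites is then $3.78$. The coupling adds 2
to the variance. Its energy at infinite temperature is only of order $\sqrt N$, but so
are the fluctuations of the nonlinear energy, and it is these fluctuations that set the
threshold.

\section{The structure of the localized state}

\subsection{Polarization of the soliton and of the background}

Suppose that $\tau$ is bounded below, and condition on the presence of the soliton. By
(\ref{change}) and (\ref{integrand}) its intensity divided by $x_*$ tends to 1 in
probability. The factorization of (\ref{integrand}) shows that its Stokes vector has, up
to a vanishing error in total variation, the density
\begin{equation}
P(\vec s)=\frac1{4\pi Q(x_*)}\exp\Big[\frac{x_*(u(\vec s)-g)+ks_1}{2g}\Big].
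\label{pol}
\end{equation}
This is the Boltzmann factor of the on-site energy at the negative temperature
$-2gx_*$. The birefringent energy $kx_*s_1$ grows at the same rate as this temperature,
so its effect remains finite as $N\to\infty$. In that limit $\vec s$ is confined to the
maxima of $u$ and is distributed over them with weight $e^{ks_1/2g}$. For the three
media of Sec.~\ref{sec:model} this means the following.

(a) In AlGaAs $g=g_2=5\Gamma/8$. The soliton is linearly polarized at $+45^\circ$ or
$-45^\circ$ to the TE axis, with equal probabilities.

(b) In an isotropic medium, $\lambda_1+\lambda_2=1$ with $\lambda_2>0$, we have
$g_1=g_2>g_3$. The soliton is linearly polarized,
$\vec s=(\cos2\varphi,\sin2\varphi,0)$, and its azimuth obeys the von Mises law
\begin{equation}
P(\varphi)=\frac{\exp[(k/\Gamma)\cos2\varphi]}{\pi\,\mathrm I_0(k/\Gamma)},
\qquad0\le\varphi<\pi .
\end{equation}
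It does not depend on $h$, $C$, $d$ or the value of $\lambda_2$.

(c) In the Manakov case $u$ is constant, and $P(\vec s)\propto e^{ks_1/\Gamma}$ on the
whole Poincar\'e sphere.

In cases (a) and (b) the preferred polarization is linear, whereas the strongly
nonlinear thermal state of Ref.~\cite{der} prefers circular polarization.

To find the background, take a fixed number of given waveguides, prescribe their fields
and add them to $J$ in the terms retained in Sec.~\ref{sec:sum}. This changes $P_J$ by
$O(1)$ and $\eta$ by at most $O(N^{1/4})$, and so multiplies (\ref{local}) by $1+o(1)$.
Their joint density with respect to the product measure $\mu$ therefore has lower limit
at least 1 at every point. Since both measures are normalized, the convergence holds in
total variation. Throughout (\ref{range}) these waveguides are thus asymptotically
independent and unpolarized, with the Stokes density $e^{-S_0}/(4\pi S_0)$.

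\subsection{Persistence during propagation}

Now fix $h>h_\infty$, so that $x_*=\sqrt{\Delta/g}+O(1)$ and $f=e^{-x_*+O(\ln N)}$. To
move, the soliton must pass through a state in which two waveguides are equally bright.
This is the bottleneck identified for Brownian motion in \cite{as}. We show that it also
constrains the Hamiltonian flow, and that a similar one protects the polarization.

Let $\mathcal E_1$ be the event that the two largest intensities differ by less than 1. If
the largest coefficient $g=g_i$ exceeds the next one, $g'$, let $\mathcal E_2$ be the event
that a brightest waveguide has $|S_i|<1$. Put $\tilde g=g/2$ for $\mathcal E_1$ and
$\tilde g=\max(g/2,g')$ for $\mathcal E_2$. On either event the bright set satisfies
\begin{equation}
Y_J\le\tilde gP_J^2+KP_J+KL^2 .
\label{neck}
\end{equation}
On $\mathcal E_1$ this follows from (\ref{YJ}), because $x_1\le(P_J+1)/2$ if $m\ge2$ and
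$x_1\le L+1$ otherwise. On $\mathcal E_2$ the same argument works when $x_1\le P_J/2$.
When $x_1>P_J/2$ the quartic energy is at most $g'x_1^2+g(P_J-x_1)^2+g$, which by
convexity in $x_1$ is at most $\tilde gP_J^2+g$.

Fix a small $\epsilon>0$ and insert (\ref{upper}) into (\ref{sum}). We use
\[
\sum_J\int_{x_j>L}e^{\,m+(1-\epsilon)P_J}\prod_{j\in J}d\mu(\psi_j)
\le\exp\Big[eN\int_L^\infty xe^{-\epsilon x}dx\Big]\le2 .
\]
Terms with $Y_J\le(1-\epsilon)\Delta$ have $I(\eta)\ge cN^{2/3}$, and their sum is at most
$Ke^{-cN^{2/3}}$. In the other terms (\ref{neck}) forces
$P_J\ge P_0=\sqrt{(1-\epsilon)\Delta/\tilde g}-K$, so their sum is at most
$Ke^{-(1-\epsilon)P_0}$. Dividing by $f$ and letting $\epsilon\to0$ after $N\to\infty$, we
obtain
\begin{equation}
\mathrm{Prob}(\mathcal E_{1,2})\le\exp\big[-\big(\sqrt{g/\tilde g}-1-o(1)\big)x_*\big].
\label{rare}
\end{equation}

Since $x_n\le K\sqrt N$, the equations of motion give $|dS_j^n/dz|\le KN$. Divide the
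propagation distance $z$ into steps of length $c/N$. If the brightest waveguide changes,
$\mathcal E_1$ occurs at one of the division points. If it stays the same but its $S_i$
changes sign, $\mathcal E_2$ occurs at one of them. By invariance of the measure the
probability of this is at most $K(1+Nz)$ times the right-hand side of (\ref{rare}).

Consequently, for an input drawn from the equilibrium measure and any
$\alpha<\sqrt2-1$, with probability tending to 1 the soliton stays in the same waveguide
for all
\begin{equation}
0\le z\le\exp\Big[\alpha\sqrt{N(h-h_\infty)/g}\,\Big].
\label{life}
\end{equation}
If in addition $\alpha<\sqrt{g/g'}-1$, it also keeps the sign of $S_i$. For AlGaAs this
condition reads $\alpha<\sqrt5/2-1\approx0.118$, and the choice between $+45^\circ$ and
$-45^\circ$ is preserved over the corresponding distance. In the scalar case (\ref{life})
has the same exponent as the lower bound of Ref.~\cite{as}, but now holds for the DNLSE
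itself. No assumption of ergodicity has been made.

\section{Conclusions}

We have determined the equilibrium state of a birefringent waveguide array with FWM from
just below the infinite temperature line to any finite distance above it, without
neglecting any term of the Hamiltonian. In a finite array the line is replaced by a
transition of known position and shape, which depends on the coupling, the birefringence
and the FWM constant. Above it there is a single soliton with the polarization
statistics (\ref{pol}), while the other waveguides are unpolarized.

The results are asymptotic in $N$. We have not estimated how large an array must be for
them to be accurate, and the small parameters involved are low powers of $1/N$. We have
also not shown that any particular nonequilibrium input relaxes to this state. Finally,
(\ref{life}) is only a lower bound. Adiabatic invariants \cite{frozen} may make the true
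lifetime longer, and finding its exponent remains open.

\appendix

\section{The generating function of the background}

Let all $N$ fields be independent with law $\nu$, and put
$e^{\Lambda(w)}=\langle e^{w_1X+w_2Y}\rangle$ for complex $w=(w_1,w_2)$. We show that for
$|w|\le KN^{-1/3}$
\begin{equation}
\Lambda(w)=N\Big(w_1^2+\frac{\sigma^2w_2^2}2+\frac{\kappa w_2^3}6\Big)
+O(N|w_1||w|^2)+o(1).
\label{Lambda}
\end{equation}
The argument is the standard induction for cluster expansions \cite{dobrushin}.

Assign to each site its own terms and the $d$ bonds in the positive lattice directions.
Then $e^{w_1X+w_2Y}=\prod_n(1+\chi_n)$, and for any fixed $\epsilon>0$ we have
$|\chi_n|\le\epsilon$ when $|w|\le c/L^2$. Link two sites if their $\chi$'s depend on a
common field. Each site has at most $q=d(d+1)$ links.

For a set $V$ of sites let $Z(V)=\langle\prod_{n\in V}(1+\chi_n)\rangle$. We claim that for
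every $v\in V$
\begin{equation}
|Z(V)/Z(V\setminus v)-1|\le1/2 .
\label{ratio}
\end{equation}
Expand the product and sort the terms containing $\chi_v$ by the connected component $U$
of $v$. With $\bar U$ denoting $U$ together with the sites linked to it, independence gives
\[
Z(V)=Z(V\setminus v)+\sum_{U\ni v}\Big\langle\prod_{n\in U}\chi_n\Big\rangle
Z(V\setminus\bar U).
\]
There are at most $q^{2j}$ connected sets $U$ of size $j$, since each is covered by a walk
of at most $2j$ steps from $v$. Also $|\bar U|\le(q+1)j$. If (\ref{ratio}) holds for
smaller sets, then $|Z(V\setminus\bar U)/Z(V\setminus v)|\le2^{(q+1)j}$. The left-hand side
of (\ref{ratio}) is then at most $\sum_{j\ge1}(2^{q+1}q^2\epsilon)^j\le1/2$ for small
$\epsilon$, which completes the induction.

Thus $\Lambda$ is a sum of $N$ logarithms of such ratios. It is analytic for $|w|<c/L^2$,
with $|\Lambda|\le N$. By Cauchy's estimate its Taylor terms of order four and higher sum
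to $O(NL^8|w|^4)=o(1)$. Each cumulant of order up to three is a sum of $O(N)$ local terms,
and each of these differs by $O(e^{-L/2})$ from its value under $\mu$. The values computed
in Sec.~\ref{sec:model} give (\ref{Lambda}).

\section{The local limit theorem for the background}

Fix $J$ and its fields as in Sec.~\ref{sec:dos}, and put $X^\circ=X-P_J+2m$ and
$Y^\circ=Y-Y_J$. Then $f_J$ is the density of $(X^\circ,Y^\circ)$ at $(2m-P_J,\eta)$. For
real $|\theta|\le KN^{-1/3}$ define the tilted measure by weighting with
$e^{\theta Y^\circ}$ and normalizing. If $f_{J,\theta}$ is the tilted density at the same
point, then
\begin{equation}
f_J=G(0,\theta)\,e^{-\theta\eta}f_{J,\theta},\qquad
G(w)=\langle e^{w_1X^\circ+w_2Y^\circ}\rangle .
\label{tilt}
\end{equation}

We first bound the characteristic function $\Psi(t)$ of $(X^\circ,Y^\circ)$ under the tilted
measure. Choose at least $N/(4d+2)$ pairwise nonadjacent sites outside $J$ and condition on
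all other fields. The chosen sites become independent. Each contributes $x-2$ to $X^\circ$
and $\tilde y=y+\mathrm{Re}\,v^\dagger\psi$ to $Y^\circ$, where the vector $v$ is fixed by
its neighbors and $|v|\le KN^{1/4}$.

Write $\psi=\rho\omega$ with $|\omega|=1$. The conditional characteristic function
$\phi(t)$ of one site is, up to a bounded normalization, an average over $\omega$ of
\begin{equation}
\int_0^{\sqrt L}\rho^3e^{-\rho^2+\theta\tilde y}\,e^{i\Phi(\rho)}d\rho,\qquad
\Phi=t_1(\rho^2-2)+t_2\tilde y .
\label{ray}
\end{equation}
Both $\theta\tilde y$ and its derivative in $\rho$ are uniformly $o(1)$. The phase is a
quartic polynomial $\sum_jc_j\rho^j$ with $c_4=t_2u$ and $c_2=t_1+t_2(ks_1-h_\infty)$. Since
$u\ge\min_jg_j>0$, we have $|c_2|+|c_4|\ge c|t|$.

We use the van der Corput estimate in the following form (Proposition 2.1 of \cite{sw}). For
every real polynomial $\Phi$ of degree at most four and $0\le\rho\le1$,
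\[
\Big|\int_0^\rho e^{i\Phi}\Big|\le K\Big(\sum_{j\ge1}|c_j|\Big)^{-1/4},
\]
with an absolute constant $K$. Rescaling the variable for $\rho>1$ gives
$|\int_0^\rho e^{i\Phi}|\le K(1+\rho)|t|^{-1/4}$ for all $\rho$. Integration by parts in
(\ref{ray}) against the rapidly decaying amplitude then yields $|\phi(t)|\le K|t|^{-1/4}$.

In particular $|\phi|\le1/2$ for $|t|$ above some constant $t_0$. Any characteristic function
obeys $1-|\phi(2t)|^2\le4(1-|\phi(t)|^2)$, and iterating this gives
$1-|\phi(t)|^2\ge c|t|^2$ for $|t|\le t_0$. Together these bounds imply
$|\phi(t)|\le(1+c|t|^2)^{-1/8}$. Multiplying over the chosen sites and removing the
conditioning, we find
\begin{equation}
|\Psi(t)|\le(1+c|t|^2)^{-cN}.
\label{Psi}
\end{equation}
By Fourier inversion the tilted density is continuous and bounded by $K/N$.

Next we compare $G$ with $e^\Lambda$. Place auxiliary independent fields with law $\nu$ on
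$J$, and let $X',Y'$ be the sums over the whole lattice formed with these. Only $O(m)$ terms
are affected, and the largest are the bonds between a prescribed field and a free one. Hence
\begin{equation}
|X^\circ-X'|+|Y^\circ-Y'|\le KmN^{1/4}\ln N .
\label{compare}
\end{equation}
Multiplied by $N^{-1/3}$, the right-hand side is $o(1)\,m$. With (\ref{Lambda}) this gives
$G(0,\theta)\le K\exp(\sigma^2N\theta^2/2+m)$. Inserting this into (\ref{tilt}) and
optimizing over $|\theta|\le\theta_0$ proves (\ref{upper}).

Finally, let $m$ be bounded and $|\eta|\le KN^{2/3}$, and choose $\theta=\eta/(\sigma^2N)$.
For fixed $t$ put $w=(it_1/\sqrt N,\ \theta+it_2/\sqrt N)$. By (\ref{compare}),
$G(w)=e^{\Lambda(w)}+o(1)\,e^{\Lambda(0,\theta)}$, and (\ref{Lambda}) then gives
\[
e^{-it_2\eta/\sqrt N}\,\Psi(t/\sqrt N)\to\exp\big(-t_1^2-\sigma^2t_2^2/2\big).
\]
By (\ref{Psi}) the left-hand side is dominated by the integrable function
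$(1+c|t|^2)^{-2}$. The tilted density of $(X^\circ,Y^\circ-\eta)/\sqrt N$ therefore converges
uniformly to the Gaussian density with variances $2$ and $\sigma^2$. Since $P_J\le K\sqrt N$,
\[
f_{J,\theta}\simeq\frac{e^{-P_J^2/4N}}{2\sqrt2\,\pi\sigma N},\qquad
G(0,\theta)e^{-\theta\eta}\simeq
\exp\Big[-\frac{\eta^2}{2\sigma^2N}+\frac{\kappa\eta^3}{6\sigma^6N^2}\Big].
\]
Their product is (\ref{local}). The argument applies to any admissible sequence of data, so
the convergence is uniform.

\end{document}
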